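\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\beps}{\boldsymbol{\epsilon}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sx}{\mathbb{S}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Var}{\mathrm{Var}}

\title{A Classification of Aggregation Invariant Regression Models\\ for Compositional Outcomes}
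\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Log-ratio models for compositional outcomes are invariant to rescaling the outcome categories. Transformation-free models can be invariant to aggregating them. The logistic normal distribution has long been known to lack the second property, and we determine what is possible when both are required. A log-ratio regression with errors independent of the covariates is aggregation invariant if and only if the errors are normalized positive stable and the mean is a ratio of linear functions of a fixed set of features. No density, moment or independence among the errors is assumed. We then consider arbitrary models with both invariances, requiring only that the two-category model have finitely many parameters. In every such model the mean is a Markov matrix applied to a bounded number of features, and exchangeable errors must be of stable type. It follows that no parametric analogue of the logistic normal family is aggregation invariant: a scale parameter, or light tails, forces the categories into a bounded number of nearly proportional groups.
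\end{abstract}

\section{Introduction}

A composition with $D$ parts is a vector of shares that sum to one. Compositions are the outcome of interest in studies of time use, rock chemistry, voting and the microbiome. The list of categories in such studies is rarely canonical. Activities can be pooled, and species can be grouped into genera. The scale of each category may also be arbitrary, since a sequencing protocol detects each taxon with its own unknown efficiency \citep{mclaren}. One would like a regression model to remain valid under both kinds of change.

The two main approaches each handle one of them. Log-ratio models \citep{aitchison82,aitchison86,chen} absorb a rescaling into their intercepts. However, the logarithm of a sum of parts is not a linear function of log-ratios, and the logistic normal family is not closed under aggregation, also called amalgamation. This conflict has been discussed since the log-ratio approach was introduced. Some authors replace sums of parts by geometric means \citep{egozcue}, while others hold that sums are indispensable \citep{greenacre,quinn}. \citet{fiksel} avoid log-ratios altogether. Their direct regression is aggregation invariant, but it is not invariant to rescaling. They ask for an extension to continuous and multiple covariates that stays interpretable.

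It is natural to ask whether the conflict is an accident of normal errors and linear predictors, which a better parametric model would remove. Here we answer this question. For errors independent of the covariates, exactly one family of error distributions works, and the mean must be a reweighted version of the direct regression (Theorems \ref{thm:error} and \ref{thm:mean}). Our most general results, Theorems \ref{thm:general} and \ref{thm:nogo}, allow any finite number of shape parameters, any dependence among the parts, and any dependence on covariates. They show that linear means and stable laws are still forced, and that no family can combine aggregation invariance with the flexibility of the logistic normal. All proofs are in the Supplementary Material.

\section{Review of Invariance in Compositional Regression Models}

Let $\Sx^D$ be the set of compositions with $D$ positive parts, and let $\Cl(\mathbf w)=\mathbf w/\sum_k w_k$. The \emph{perturbation} of $\by$ by $\ba\in(0,\infty)^D$ is $\ba\oplus\by=\Cl(a_1y_1,\ldots,a_Dy_D)$. \emph{Powering} by $\gamma>0$ gives $\Cl(y_1^\gamma,\ldots,y_D^\gamma)$. These operations translate and scale the log-ratios. An \emph{aggregation} replaces $\by$ by its totals over the blocks of a partition into two or more blocks, listed in any order. A \emph{subcomposition} is $\Cl$ applied to some of the parts.

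The covariate $z$ ranges over an arbitrary set, so it may have compositional, continuous and discrete components. A \emph{model} $\M$ consists of a set $\M_D$ of conditional distributions of $\by\in\Sx^D$ given $z$, for each $D\ge2$. It is \emph{invariant} under an operation if applying that operation to the outcome always turns a member of the model into a member of the model. We use the same word for models that specify only $E[\by\mid z]$, applying the operation to the mean.

A log-ratio regression with errors independent of the covariates can be written as
\begin{equation}\label{eq:lr}
\by=\ba(z)\oplus\beps .
\end{equation}
In the model of \citet{chen}, $\log\ba$ is linear in the log-ratios of a compositional predictor $\bx$. \citet{alenazi} and \citet{firth} instead use a multinomial logit for the mean. The direct regression of \citet{fiksel} is $E[\by\mid\bx]=\bB'\bx$ with $\bB$ a Markov matrix, and aggregation adds columns of $\bB$. \citet{cappelletti} extend it to several compositional predictors by tensor products.

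Many distributions on the simplex are closed under aggregation. Examples are the Dirichlet, the flexible Dirichlet \citep{ongaro} and normalized infinitely divisible laws \citep{favaro}. These works construct families with good properties. We are not aware of an earlier result that determines which models are invariant under both aggregation and perturbation.

\section{Aggregation Invariant Regression on the Simplex}

For $0<\alpha\le1$, let $S_1,S_2,\ldots$ be independent positive variables with $E[e^{-tS_k}]=e^{-t^\alpha}$. For $\bmu\in\Sx^D$, the \emph{normalized stable} distribution $\NS(\alpha,\bmu)$ is the law of
\[
\by=\Cl\big(\mu_1^{1/\alpha}S_1,\ldots,\mu_D^{1/\alpha}S_D\big).
\]
It is classical in probability \citep{lamperti,kingman,bpy}. It is a point mass when $\alpha=1$, and it tends to a categorical distribution as $\alpha\to0$. It satisfies
\begin{equation}\label{eq:moments}
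E[\by]=\bmu,\qquad \mathrm{Cov}(\by)=(1-\alpha)\{\mathrm{diag}(\bmu)-\bmu\bmu'\},\qquad
\log\frac{y_j}{y_k}=\frac1\alpha\log\frac{\mu_j}{\mu_k}+\log\frac{S_j}{S_k}.
\end{equation}
Aggregation adds the entries of $\bmu$, and perturbation replaces $\bmu$ by $\Cl(\mu_1a_1^\alpha,\ldots,\mu_Da_D^\alpha)$. Neither changes $\alpha$.

Let $\bphi(z)\in\R^J$ be a vector of features. Let $K\subset\R^J$ be a convex cone with $\bb'\bphi(z)>0$ for all $\bb\in K$ and all $z$. Consider the model
\begin{equation}\label{eq:model}
\by\mid z\sim\NS\big(\alpha,\ \Cl(\bB'\bphi(z))\big),\qquad\text{all columns of $\bB$ in $K$}.
\end{equation}
By (\ref{eq:moments}), this is a log-ratio regression of the form (\ref{eq:lr}) whose mean can be read directly on the simplex. Aggregation adds columns of $\bB$, and perturbation rescales them. We now show that no other log-ratio regression behaves in this way.

\subsection{Errors independent of the covariates}

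\begin{theorem}\label{thm:error}
Let $D\ge3$, let $\beps$ be any random element of $\Sx^D$, and put $\by=\ba\oplus\beps$. Let $U\subset(0,\infty)^D$ be open and nonempty. The following are equivalent.
\begin{enumerate}[(a)]
\item For each aggregation, as $\ba$ ranges over $U$, the aggregated $\by$ is distributed as a perturbation of one fixed random composition.
\item For each $k$, $\Var(y_k)$ depends on $\ba\in U$ only through $E[y_k]$.
\item The log-ratios of $E[\by]$ are affine functions of $\log\ba$ on $U$.
\item $\beps\sim\NS(\alpha,\bmu)$ for some $\alpha\in(0,1]$ and $\bmu\in\Sx^D$.
\end{enumerate}
\end{theorem}

Condition (a) is already needed in a comparison of two groups. This remains so if the error distribution is re-estimated after aggregation, because the groups must share it. Condition (b) is the usual quasi-likelihood assumption. Condition (c) says that a linear model for log-ratios implies a multinomial logit model for the mean. Its coefficients are then $\alpha$ times the log-ratio coefficients.

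For two categories, (c) leads to the bridge distribution of \citet{wang}. That (d) implies (c) is familiar from nested logit models \citep{cardell}. The closest characterization we know is that of \citet{arguin}, which concerns infinitely many parts under random reweighting. Condition (b) resembles the definition of a diagonal exponential family \citep{barlev}, and our proof passes through the choice axiom of \citet{luce}.

\subsection{Regression functions}

Suppose that each category has its own vector of $p$ coefficients. Formally, let $\{g_\beta:\beta\in\Theta\}$, with $\Theta\subset\R^p$, be positive functions of $z$ that are locally Lipschitz in $\beta$ at each $z$. Assume that there is an intercept, meaning that the class is closed under multiplication by positive constants. Let
\[
\mathcal G_D=\big\{z\mapsto\Cl(g_{\beta_1}(z),\ldots,g_{\beta_D}(z)):\ \beta_1,\ldots,\beta_D\in\Theta\big\}.
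\]

\begin{theorem}\label{thm:mean}
\begin{enumerate}[(a)]
\item The mean model $E[\by\mid\cdot\,]\in\mathcal G_D$, $D\ge2$, is aggregation invariant if and only if, for some $J\le p$ and some $\bphi$ and $K$ as above, each $\mathcal G_D$ is the set of functions $\Cl(\bB'\bphi(z))$ with all columns of $\bB$ in $K$.
\item For each $D\ge 2$, let $\beps^{(D)}$ be any random element of $\Sx^D$. The model $\by=\ba(z)\oplus\beps^{(D)}$, $\ba\in\mathcal G_D$, is aggregation invariant if and only if it coincides with (\ref{eq:model}) for some $\alpha\in(0,1]$, some $J\le p$, and some $\bphi$ and $K$.
\end{enumerate}
\end{theorem}

Exponentials of linear functions of a continuous covariate span an infinite-dimensional space. Hence the multinomial logit is not aggregation invariant, and no choice of errors makes the model of \citet{chen} so.

\subsection{Multiple and continuous covariates}

When $\bphi$ and $\bB$ are nonnegative, write $\bB=\mathrm{diag}(\br)\bP$, where $\br$ holds the row sums of $\bB$ and $\bP$ is a Markov matrix. Then
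\begin{equation}\label{eq:direct}
E[\by\mid z]=\bP'\,\Cl\big(r_1\phi_1(z),\ldots,r_J\phi_J(z)\big).
\end{equation}
With $\bphi(\bx)=\bx$ and constant $\br$, this is the direct regression. A general $\br$ accounts for unknown detection efficiencies. Formula (\ref{eq:direct}) also makes sense when features or entries of $\bP$ are zero.

For several covariates, $\bphi$ can be a concatenation or a tensor product of compositions. A continuous covariate can enter through a B-spline basis, which is itself a composition. With constant $\br$, effects are again read from differences of rows of $\bP$. Such extensions are easy to write down. The point of Theorem \ref{thm:mean} is that, among models with an intercept and $p$ coefficients per category, choosing the features and the cone is the only freedom that aggregation invariance leaves.

\section{Models with Arbitrary Parametric Errors}

One might hope to escape Theorem \ref{thm:error} by adding a covariance matrix, skewness or other shape parameters, and letting them change under aggregation and with the covariates. We now allow all of this.

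We say that $\M$ \emph{has $p$ parameters} if $\M_2$ is covered by countably many families, each indexed by $\theta$ in a subset of $\R^p$, in which $\theta\mapsto E_\theta[h(y_1)\mid z]$ is locally Lipschitz for every $z$ and every smooth $h$ on $[0,1]$. This restricts only the model for two categories. The number of parameters for $D$ categories may grow quadratically, as for the logistic normal, or in any other way.

\subsection{Structure of invariant models}

\begin{theorem}\label{thm:general}
Let $\M$ have $p$ parameters and be invariant under aggregation and perturbation.
\begin{enumerate}[(a)]
\item Every member of $\M$, whatever its number of categories, satisfies $E[\by\mid z]=\bB'\bphi(z)$. Here $\bB$ is a Markov matrix with at most $p+1$ rows, and the entries of $\bphi(z)$ are real and sum to one. Both may depend on the member.
\item Let $X_1,X_2,\ldots$ be exchangeable positive variables. Suppose that for every $D$ the law of $\Cl(X_1,\ldots,X_D)$ occurs in $\M_D$ at some covariate value. Then there are a nonrandom space $V$ and a random $\psi\in V$ such that, given $\psi$, the $X_k$ are independent with
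\[
E[e^{-tX_k}\mid\psi]=e^{-\psi(t)}.
\]
The space $V$ has dimension at most $p+1$, is closed under the dilations $t\mapsto ct$, $c>0$, and is spanned by real and imaginary parts of functions $t^\lambda(\log t)^j$ with $0<\mathrm{Re}\,\lambda\le1$.
\end{enumerate}
Conversely, for any sequence of the form described in (b), the law of a two-part aggregation of a perturbation of $\Cl(X_1,\ldots,X_D)$ is determined by $2\dim V$ real numbers, however large $D$ is.
\end{theorem}

We call the sequences in (b) \emph{of stable type}. When $V$ is spanned by $t^\alpha$, we recover $\NS(\alpha,\bmu)$ with uniform $\bmu$. When $\psi$ is a positive combination of real powers, each part is a sum of independent stable variables with shared random scales. Lognormal and gamma parts are not of stable type.

\subsection{There is no invariant analogue of the logistic normal}

The next result needs no symmetry among the parts.

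\begin{theorem}\label{thm:nogo}
Let $p$ be a positive integer, let $\delta>0$, and let $\mathcal T$ be a tight set of distributions on $\R$. There is a number $D_0=D_0(p,\delta,\mathcal T)$ with the following property. Let $\M$ be as in Theorem \ref{thm:general}. Let the law of $\by$ occur in $\M$ at some covariate value, and let every $\log(y_j/y_k)$, $j\neq k$, have its law in $\mathcal T$. Suppose that either
\begin{enumerate}[(i)]
\item $\sup_{P\in\mathcal T}\int e^x\,dP(x)<\infty$, or
\item $\M$ is also invariant under powering.
\end{enumerate}
Then there is a set $I$ of fewer than $D_0$ parts such that every part $j$ satisfies
\[
P\big(|\log(y_j/y_k)|>\delta\big)\le\delta\qquad\text{for some }k\in I .
\]
\end{theorem}

Any log-ratio model with free intercepts and a free error scale is invariant under perturbation and powering. If it is parametric and aggregation invariant, it cannot represent even the simplest covariance structure. Specifically, it cannot contain, for every $D$, a law whose pairwise log-ratios all have variance one and fourth central moments at most a fixed $\kappa$. Indeed, after centering by a perturbation, the Paley--Zygmund inequality gives $P(|\log(y_j/y_k)|>1/2)\ge 9/(16\kappa)$ for all pairs, which contradicts the theorem.

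Near proportionality cannot be replaced by exact proportionality. For each $D\ge3$, let $\by$ be uniform on a closed $(D-1)$-dimensional ball inside $\Sx^D$. By rotation invariance, the joint law of two linear forms in $\by$ depends only on $D$, a center in $\R^2$ and a triangular $2\times2$ matrix. These laws therefore generate a model with five parameters that is invariant under aggregation and perturbation. It contains a density in every dimension, although the log-ratios shrink as $D$ grows.

\section{Parameter Estimation}

By (\ref{eq:moments}), the covariance in (\ref{eq:model}) is proportional to the multinomial covariance. The multinomial quasi-likelihood used by \citet{fiksel} therefore gives the optimal linear estimating equation \citep{mccullagh}. Let $\bphi_i=\bphi(z_i)$ be nonnegative and nonzero, and assume that no feature vanishes at every observation. With $\bb_k$ the $k$th column of $\bB$ and $\br=\sum_k\bb_k$, the objective is
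\[
\ell(\bB)=\sum_{i=1}^N\sum_{k=1}^D y_{ik}\log\frac{\bb_k'\bphi_i}{\br'\bphi_i}.
\]
It need not be concave. Combining their E-step with the minorization of \citet{hunter} gives the update
\begin{equation}\label{eq:update}
B_{jk}\ \leftarrow\ B_{jk}\,\frac{\sum_i y_{ik}\phi_{ij}/\bb_k'\bphi_i}{\sum_i\phi_{ij}/\br'\bphi_i}.
\end{equation}

\begin{proposition}\label{prop:est}
From any positive $\bB$, the update (\ref{eq:update}) does not decrease $\ell$. Suppose further that each $\by_i$ is replaced by its mean $\Cl(\bB_0'\bphi_i)$, where $\bB_0\ge0$. Then every $\bB\ge0$ with positive fitted values and with $\partial\ell/\partial B_{jk}\le0$ for all $j,k$ reproduces these means.
\end{proposition}

Thus the expected objective has no spurious local maximum with positive fitted values.

\section{Discussion}

The conflict between log-ratios and aggregation cannot be removed by a richer parametric family. Within log-ratio regression with errors independent of the covariates, it has exactly one resolution, model (\ref{eq:model}). There the log-ratio and transformation-free approaches describe the same distribution, and the mean is a Markov transition from reweighted features. The price is a single dispersion parameter and heavy-tailed ratios. An analyst who needs a general error covariance must give up one of the two invariances or leave the errors unspecified. The second option is the one taken by \citet{fiksel}, and Theorem \ref{thm:mean}(a) identifies the mean functions that are then available.

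Several questions remain. Our distributional results concern outcomes with positive parts, the domain of log-ratio methods. We have not determined which elements of $V$ are Laplace exponents. The number $D_0$ comes from a compactness argument and is not explicit. Finally, the second part of Proposition \ref{prop:est} concerns the expected objective, and we have not studied the finite-sample behavior of the estimator or the fit of (\ref{eq:model}) to data.

\section*{Supplementary Material}

\subsection*{Preliminaries}

For a random $\beps\in\Sx^D$, define
\[
F(\ba)=E[\log(\ba'\beps)],\qquad \bmm(\ba)=E[\ba\oplus\beps].
\]
Transforms of this kind are standard in the study of random weighted averages \citep{pitman}. Since $\ba'\beps$ lies between $\min_k a_k$ and $\max_k a_k$, no moment assumption is needed. The function $F$ extends holomorphically to $\{\mathrm{Re}\,a_k>0\text{ for all }k\}$. Put $\bu=\log\ba$, $f(\bu)=F(\ba)$ and $\by=\ba\oplus\beps$. With subscripts on $f$ denoting partial derivatives,
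\begin{equation}\label{eq:deriv}
f_k=m_k,\qquad f_{kl}=E\big[y_k1\{k=l\}-y_ky_l\big].
\end{equation}

The function $\bmm$ determines the law of $\beps$. Indeed, it determines $F$ because $F(\mathbf 1)=0$. The expansion $F(\mathbf 1+\mathbf h)=\sum_{j\ge1}(-1)^{j-1}E[(\mathbf h'\beps)^j]/j$, valid for small $\mathbf h$, then gives all moments of the bounded vector $\beps$.

Comparing Laplace transforms shows that $\sum_kc_kS_k$ has the law of $(\sum_kc_k^\alpha)^{1/\alpha}S_1$ for positive $c_k$. This gives the aggregation rule for $\NS(\alpha,\bmu)$. As $E|\log S_1|<\infty$, it also gives
\[
F(\ba)=\alpha^{-1}\log\sum_k\mu_ka_k^\alpha,
\]
and the first two formulas in (\ref{eq:moments}) follow from (\ref{eq:deriv}). The third formula and the perturbation rule follow from the definition.

We use the following standard facts.
\begin{enumerate}[(F1)]
\item A locally Lipschitz image in $\R^n$ of a subset of $\R^m$, $m<n$, has Lebesgue measure zero.
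\item A finite-dimensional space of continuous real functions on $(0,\infty)$ that is closed under dilations is the solution space of $Q(t\,d/dt)h=0$ for a unique monic real polynomial $Q$ \citep[after the substitution $t=e^u$]{anselone}. It is spanned by the real and imaginary parts of $t^\lambda(\log t)^j$, where $\lambda$ is a root of $Q$ of multiplicity greater than $j$. Its subspaces that are closed under dilations correspond to divisors of $Q$, so there are finitely many.
\item If all increasing subsequences of an infinite real random sequence have the same law, then its terms are independent and identically distributed given a random probability measure. This is the theorem of de Finetti and Ryll-Nardzewski \citep[Theorem 1.1]{kallenberg}.
\end{enumerate}

\subsection*{Proof of Theorem \ref{thm:error}}

The properties of $\NS(\alpha,\bmu)$ show that (d) implies (a), (b) and (c). Under (a), aggregate into $\{k\}$ and its complement. Then $y_k/(1-y_k)$ is distributed as $c(\ba)R$ for a fixed positive variable $R$. The mean $E[y_k]$ is strictly increasing in $c(\ba)$, so it determines the law of $y_k$. This gives (b). We show that each of (b) and (c) implies
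\begin{equation}\label{eq:iia}
m_j/m_l\text{ does not depend on }u_k,\text{ for all distinct }j,k,l.
\end{equation}

Assume (b). By (\ref{eq:deriv}), $f_{kk}=m_k-m_k^2-\Var(y_k)$ is a function of $f_k$ on an open set, and $f_{kk}=E[y_k(1-y_k)]>0$. Differentiating along a level curve of $f_k$ in the $(u_k,u_l)$ plane gives
\[
f_{kk}f_{kkl}-f_{kl}f_{kkk}=0 .
\]
By analyticity this holds on all of $\R^D$. It says that $\kappa_l=-f_{kl}/f_{kk}$ does not depend on $u_k$. Hence $m_l+\kappa_lm_k$ does not depend on $u_k$ either. As $u_k\to\infty$ we have $m_k\to1$ and $m_l\to0$, so $m_l=\kappa_l(1-m_k)$. Thus $m_j/m_l=\kappa_j/\kappa_l$, which proves (\ref{eq:iia}).

Assume (c). By analyticity, $\log(m_j/m_l)$ is affine on all of $\R^D$. As $u_k\to-\infty$, the means $m_j$ and $m_l$ tend to positive limits, namely the corresponding means in the subcomposition without part $k$. So the coefficient of $u_k$ is zero, which proves (\ref{eq:iia}).

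Now assume (\ref{eq:iia}). Since $\bmm$ is unchanged by adding a constant to all the $u_k$, we have $\log(m_j/m_l)=g_{jl}(u_j-u_l)$ for smooth functions $g_{jl}$. For distinct $j,k,l$, these satisfy $g_{jl}(s)+g_{lk}(t)=g_{jk}(s+t)$. Hence
\[
g_{jl}'(s)=g_{jk}'(s+t)=g_{lk}'(t)\qquad\text{for all }s,t,
\]
and all the $g_{jl}$ are affine with one slope $\alpha$. Therefore $\bmm(\ba)=\Cl(\mu_1a_1^\alpha,\ldots,\mu_Da_D^\alpha)$ with $\bmu=E[\beps]$. Since $m_k\to1$ as $a_k\to\infty$, we have $\alpha>0$. By (\ref{eq:deriv}), $\Var(\epsilon_k)=(1-\alpha)\mu_k(1-\mu_k)$, so $\alpha\le1$. As $\bmm$ determines the law, (d) holds. \qed

\subsection*{Proof of Theorem \ref{thm:mean}}

In both parts the stated form is invariant, because $K$ is closed under addition.

(a) Assume invariance, and suppose that the class contains linearly independent functions $g_1,\ldots,g_{p+1}$. Choose $z_1,\ldots,z_{p+1}$ so that the matrix $(g_i(z_j))$ is invertible. For any positive numbers $c_{ki}$, the function
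\[
\Cl\Big(\sum_{i}c_{1i}g_i,\ \ldots,\ \sum_ic_{p+1,i}\,g_i,\ g_1\Big)
\]
is an aggregation of a member of $\mathcal G_{(p+1)^2+1}$, so it lies in $\mathcal G_{p+2}$. Evaluate the ratios of its first $p+1$ parts to its last part at $z_1,\ldots,z_{p+1}$. As the $c_{ki}$ vary, these values fill an open subset of $\R^{(p+1)^2}$. On $\mathcal G_{p+2}$, however, they are locally Lipschitz functions of $p(p+2)<(p+1)^2$ coefficients. This contradicts (F1).

So the class spans a space of dimension $J\le p$. Let $\bphi$ be a basis, and let $K$ be the set of finite sums of coefficient vectors of the $g_\beta$. Every member of $\mathcal G_D$ has the stated form. Conversely, every function of that form is an aggregation of a member of some $\mathcal G_{D'}$, and so lies in $\mathcal G_D$.

(b) Assume invariance and fix $z$. Because of the intercepts, $\ba(z)$ can be any composition. Theorem \ref{thm:error} then shows that $\beps^{(D)}$ is normalized stable for $D\ge3$. An aggregation of $\beps^{(D+1)}$ into $D$ parts is distributed as a perturbation of $\beps^{(D)}$. By (\ref{eq:moments}) the law determines $\alpha$, so all the $\beps^{(D)}$, including $\beps^{(2)}$, are normalized stable with the same $\alpha$.

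After absorbing constants into the intercepts, the model consists of the laws
\[
\NS\big(\alpha,\ \Cl(g_{\beta_1}(z)^\alpha,\ldots,g_{\beta_D}(z)^\alpha)\big).
\]
Its mean functions are aggregation invariant. Now apply (a) to the class $\{g_\beta^\alpha\}$. \qed

\subsection*{Proof of Theorem \ref{thm:general}}

Given a set $A$ of parts and $s>0$, let $\ba^{[s]}$ be $\ba$ with the entries in $A$ multiplied by $s$.

\begin{lemma}\label{lem:rank}
Fix a member of $\M_D$, a set $A$ and a vector $\ba$, and put $\bmm(z,\ba)=E[\ba\oplus\by\mid z]$. As $z$ and $s$ vary, the vectors $\bmm(z,\ba^{[s]})-\bmm(z,\ba)$ span a space of dimension at most $p$.
\end{lemma}

\begin{proof}
We may assume that $A$ and its complement are nonempty. Let $\eta$ be the total of $\ba\oplus\by$ over $A$. By invariance, the conditional law of $(\eta,1-\eta)$ belongs to $\M_2$. With $F_z$ the transform of $\by$ given $z$, put
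\[
T_{z,s}(\ba)=E[\log(1-\eta+s\eta)\mid z]=F_z(\ba^{[s]})-F_z(\ba).
\]
By (\ref{eq:deriv}), its gradient in $\log\ba$ is $\bmm(z,\ba^{[s]})-\bmm(z,\ba)$. If $p+1$ of these gradients were independent, the corresponding functions $T_{z,s}$ would jointly take all values in an open subset of $\R^{p+1}$. These values are expectations of fixed smooth functions under members of $\M_2$. By (F1) they form a null set, a contradiction.
\end{proof}

To prove (a), take $A=\{1\}$ and $\ba=\mathbf 1$, and let $L$ be the space in Lemma \ref{lem:rank}. Letting $s\to\infty$ gives $\mathbf e_1-E[\by\mid z]\in L$ for every $z$. Thus the conditional means lie in an affine space of dimension at most $p$. Take as rows of $\bB$ at most $p+1$ of them that form an affine basis of their affine hull. Let $\bphi(z)$ be the barycentric coordinates of $E[\by\mid z]$.

For (b), say that a random composition has \emph{rank at most $q$} if, for every $\ba$ and $A$, the vectors $\bmm(\ba^{[s]})$, $s>0$, span a space of dimension at most $q$. By Lemma \ref{lem:rank}, every law occurring in $\M$ has rank at most $p+1$. The condition says that certain determinants vanish. It therefore passes to weak limits. It also passes to subcompositions, by letting the unused $a_k$ tend to zero. Part (b) is a consequence of the next lemma.

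\begin{lemma}\label{lem:core}
Let $X_1,X_2,\ldots$ be exchangeable and positive, and suppose that every $\Cl(X_1,\ldots,X_D)$ has rank at most $q$. Then the sequence is of stable type, with $\dim V\le q$.
\end{lemma}

\begin{proof}
By (F3), the $X_k$ are conditionally independent with a common random Laplace transform $e^{-\psi}$. The function $\psi$ is increasing and concave, smooth on $(0,\infty)$, and has $\psi(0)=0$ and $\psi(\infty)=\infty$. Put $\chi(t)=t\psi'(t)$, so that $0\le\chi\le\psi$. For a finite list $\bb$ of positive numbers, put $\Psi_\bb(t)=\sum_l\psi(b_lt)$. For nonempty $\bb$ and $a>0$, define
\[
H(a;\bb)=\int_0^\infty E\big[\chi(at)\,e^{-\Psi_\bb(t)}\big]\,\frac{dt}{t}.
\]

We have $\int_0^\infty b\psi'(bt)e^{-\psi(bt)}dt=1$ for every $b>0$. Using that $\psi$ increases when $a\le b_1$, and that $\psi'$ decreases when $a>b_1$, we get $H(a;\bb)\le\max(1,a/b_1)$. Dominated convergence shows that $H$ is continuous in $a$. It also shows that letting the last of two or more entries of $\bb$ tend to zero has the effect of deleting it. Since $|e^{-\psi(w)}|\le e^{-\psi(\mathrm{Re}\,w)}$ for the complex Laplace transform, $H$ is analytic in $\bb$. Finally, a change of variables and the identity $1/x=\int_0^\infty e^{-tx}dt$ give
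\begin{equation}\label{eq:H}
H(a;s\bb)=H(a/s;\bb),\qquad H(b_i;\bb)=E\Big[\frac{b_iX_i}{\sum_lb_lX_l}\Big].
\end{equation}

By (\ref{eq:H}), the rank assumption concerns $H(a;\bb)$ only when $a$ is an entry of $\bb$. We first remove this restriction.

\medskip\noindent\emph{Step 1: For any list $\bb$, possibly empty, and any nonempty list $\bc$, the functions $H(\cdot\,;\bb,s\bc)$, $s>0$, span a space of dimension at most $q$.}

Fix positive $a_0,\ldots,a_q$ and $s_0,\ldots,s_q$. For integers $n_0,\ldots,n_q\ge0$, let $\ba(\mathbf n)$ be the list with $n_i$ copies of $a_i$ for each $i$, and put
\[
\Delta(\mathbf n)=\det\big[H(a_i;\bb,s_j\bc,\ba(\mathbf n))\big]_{i,j=0}^q .
\]
If every $n_i\ge1$, then $\Delta(\mathbf n)=0$ by (\ref{eq:H}) and the rank assumption, with $A$ the positions of $\bc$. We must show that $\Delta(\mathbf 0)=0$.

Let $\psi_0,\ldots,\psi_q$ be independent copies of $\psi$, with corresponding $\chi_j$ and $\Psi_j$. By linearity of the determinant in each column,
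\[
\Delta(\mathbf n)=\int E\Big[\det[\chi_j(a_it_j)]_{i,j}\ \prod_je^{-\Psi_{j,(\bb,s_j\bc)}(t_j)}\ \prod_iZ_i^{n_i}\Big]\prod_j\frac{dt_j}{t_j},
\]
where $Z_i=\exp\{-\sum_j\psi_j(a_it_j)\}\in(0,1]$. The integral converges absolutely at $\mathbf n=\mathbf 0$ by the bound on $H$. Hence
\[
\Delta(\mathbf n)=\int\prod_i\zeta_i^{n_i}\,d\sigma(\zeta)
\]
for a finite signed measure $\sigma$ on $(0,1]^{q+1}$. All moments of $(\prod_i\zeta_i)\,d\sigma$ vanish, so this measure is zero by the Weierstrass theorem. Since $\prod_i\zeta_i>0$, we get $\sigma=0$, and so $\Delta(\mathbf 0)=0$.

\medskip\noindent\emph{Step 2: One space $W$, closed under dilations and of dimension at most $q$, contains every $H(\cdot\,;\bb)$.}

Let $W(\bb)$ be the span of the dilations of $H(\cdot\,;\bb)$. By (\ref{eq:H}) and Step 1 with an empty first list, $\dim W(\bb)\le q$. Fix a length $n$, and let $d$ be the largest dimension of $W(\bb)$ among lists of that length. A nonzero determinant stays nonzero under small changes of $\bb$, so $\dim W(\bb)=d$ on some open box.

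Let one entry of $\bb$ vary along a segment in this box. By Step 1, with $\bc$ that single entry, the functions $H(\cdot\,;\bb)$ all lie in the span of finitely many of them. The spaces $W(\bb)$ along the segment therefore lie in one finite-dimensional space closed under dilations. By (F2), only finitely many spaces $W(\bb)$ occur.

If $W'$ is one of them, then $W(\bb)=W'$ is equivalent to $H(\cdot\,;\bb)\in W'$, because the dimensions agree. This is a closed condition on $\bb$. A segment is connected, so $W(\bb)$ is constant along it. Hence $W(\bb)$ equals one space $W_n$ on the whole box.

A function lies in $W_n$ exactly when it satisfies all the linear relations among finitely many function values that hold on $W_n$. Since $H$ is analytic in $\bb$, these relations extend from the box to all lists of length $n$. So $H(\cdot\,;\bb)\in W_n$ for all such lists. Letting the last entry tend to zero shows that $W_n\subset W_{n+1}$. Take $W=\bigcup_nW_n$.

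\medskip\noindent\emph{Step 3: Almost surely, $\chi\in W$.}

Choose positive rationals $r_l$ and a basis $v_l$ of $W$ such that $h=\sum_lh(r_l)v_l$ for every $h\in W$. Fix a positive rational $a$ and put
\[
G(t)=\chi(at)-\sum_lv_l(a)\chi(r_lt).
\]
By Step 2, for every list $\bb$, possibly empty,
\[
\int_0^\infty E\big[G(t)\,e^{-\psi(t)}e^{-\Psi_\bb(t)}\big]\frac{dt}{t}=0 .
\]
Thus the finite signed measure $G(t)e^{-\psi(t)}\,dP\,dt/t$ annihilates every polynomial in the bounded variables $e^{-\psi(rt)}$, with $r$ a positive rational. By the monotone class theorem, it vanishes on the $\sigma$-field they generate. The function $G$ is measurable for this $\sigma$-field, being a limit of combinations of difference quotients of $r\mapsto\psi(rt)$. Hence $G=0$ almost everywhere for $dP\,dt$.

This holds for every positive rational $a$. By Fubini's theorem and continuity, there is almost surely a $t>0$ such that $a\mapsto\chi(at)$ lies in $W$. As $W$ is closed under dilations, $\chi\in W$.

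\medskip\noindent\emph{Step 4: The exponents.}

Let $V$ consist of the $h\in W$ with $h(t)\to0$ as $t\to0$ and $h(t)=O(t)$ as $t\to\infty$. This space is closed under dilations. By (F2), it is spanned by real and imaginary parts of functions $t^\lambda(\log t)^j$, and the two growth conditions force $0<\mathrm{Re}\,\lambda\le1$. Since $0\le\chi\le\psi$ and $\psi$ is concave, $\chi\in V$. Finally, $\psi(t)=\int_0^1\chi(ut)\,du/u$ is a pointwise limit of combinations of dilations of $\chi$, so $\psi\in V$.
\end{proof}

For the converse in Theorem \ref{thm:general}, let $U_c$ be dilation by $c$ acting on $V$. It equals $\exp\{(\log c)\,t\,d/dt\}$. By the Cayley--Hamilton theorem, all the $U_c$ lie in a space of operators of dimension at most $\dim V$. Given $\psi$, the sums $\sum_{k\in A}a_kX_k$ and $\sum_{k\notin A}a_kX_k$ are independent, with Laplace exponents $\sum_{k\in A}U_{a_k}\psi$ and $\sum_{k\notin A}U_{a_k}\psi$. Their joint law is therefore determined by two operators from that space. \qed

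\subsection*{Proof of Theorem \ref{thm:nogo}}

\begin{lemma}\label{lem:deg}
If a sequence of stable type has $E[X_1\mid\psi]<\infty$ almost surely, then $X_1=X_2$ almost surely.
\end{lemma}

\begin{proof}
By Jensen's inequality, $\psi(t)\le tE[X_1\mid\psi]$. So $h(t)/t$ is bounded for every $h$ in the span of the dilations of $\psi$. By (F2), only terms with $\mathrm{Re}\,\lambda=1$ and $j=0$ occur in this span. Hence $e^{-u}\psi(e^u)$ is a finite trigonometric sum, and is almost periodic in $u$. It is also monotone by concavity, so it is constant. Thus $\psi(t)=ct$, and given $\psi$ every $X_k$ equals $c$.
\end{proof}

The rest of the argument uses the Ramsey extraction of \citet{brunel}. The idea of finding stable laws among conditional limit laws goes back to \citet{aldous}.

Call parts $j$ and $k$ \emph{separated} if $P(|\log(y_j/y_k)|>\delta)>\delta$. It suffices to bound the size of a set of pairwise separated parts, since a maximal such set can serve as $I$.

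Suppose there is no bound. Passing to subcompositions, we obtain for every $n$ a composition $(y^{(n)}_0,\ldots,y^{(n)}_n)$ of rank at most $p+1$. Its parts are pairwise separated, and its log-ratios have laws in $\mathcal T$. Either (i) holds, or all these compositions come from models satisfying (ii). In the second case all their powerings also have rank at most $p+1$. Put $\xi^{(n)}_k=\log(y_k^{(n)}/y_0^{(n)})$.

For fixed $m$, the laws of all $m$-tuples of the $\xi_k^{(n)}$ form a tight set. Split this set into finitely many classes of Prokhorov diameter at most $1/m$. By Ramsey's theorem, there are an $n$ and $2m$ indices such that all increasing $m$-tuples from these indices have laws in one class. Keep the first $m$ of the indices. Any shorter increasing tuple from them can be completed to an $m$-tuple by appending later indices. So any two increasing tuples of equal length from the retained indices have laws within $1/m$ of each other.

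Let $m\to\infty$ along a subsequence on which all finite-dimensional laws converge. The limit is a sequence $(\log X_k)$ whose increasing subsequences all have the same law. It is exchangeable by (F3). Each $\Cl(X_1,\ldots,X_D)$ is a weak limit of subcompositions, and so has rank at most $p+1$. By Lemma \ref{lem:core}, the sequence $(X_k)$ is of stable type. By the portmanteau theorem,
\begin{equation}\label{eq:sep}
P\big(|\log(X_1/X_2)|\ge\delta\big)\ge\delta .
\end{equation}

In case (i), Fatou's lemma gives $E[X_1/X_2]<\infty$. By conditional independence, $E[X_1\mid\psi]\,E[1/X_2\mid\psi]<\infty$ almost surely. Lemma \ref{lem:deg} gives $X_1=X_2$, contradicting (\ref{eq:sep}).

In case (ii), choose $\gamma>0$ smaller than every $\mathrm{Re}\,\lambda$ occurring in $V$, so that $\gamma<1$. Then
\[
E[X_1^\gamma\mid\psi]=\frac{\gamma}{\Gamma(1-\gamma)}\int_0^\infty\big(1-e^{-\psi(t)}\big)\,t^{-\gamma-1}dt<\infty .
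\]
Each $\Cl(X_1^\gamma,\ldots,X_D^\gamma)$ is also a weak limit of compositions of rank at most $p+1$. So $(X_k^\gamma)$ is of stable type by Lemma \ref{lem:core}, and its conditional mean is finite. Lemma \ref{lem:deg} gives $X_1^\gamma=X_2^\gamma$, again contradicting (\ref{eq:sep}). \qed

\subsection*{Proof of Proposition \ref{prop:est}}

Let $\bB^{(t)}$ be the current value, and put $\pi_{ijk}=B_{jk}^{(t)}\phi_{ij}/(\bb_k^{(t)})'\bphi_i$. Apply Jensen's inequality to $\log\bb_k'\bphi_i$, and bound $-\log\br'\bphi_i$ below by its tangent. This gives
\[
\ell(\bB)\ge\sum_{i,j,k}\Big\{y_{ik}\pi_{ijk}\log B_{jk}-\frac{B_{jk}\phi_{ij}}{(\br^{(t)})'\bphi_i}\Big\}+\text{constant},
\]
with equality at $\bB^{(t)}$. The right side is maximized by (\ref{eq:update}), which proves the first claim.

For the second, let $\br_0$ be the vector of row sums of $\bB_0$. Let $\bmu_i=\Cl(\bB_0'\bphi_i)$ and $\hat\bmu_i=\Cl(\bB'\bphi_i)$. Direct differentiation gives
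\[
0\ge\sum_{j,k}B_{0,jk}\frac{\partial\ell}{\partial B_{jk}}
=\sum_i\frac{\br_0'\bphi_i}{\br'\bphi_i}\Big(\sum_k\frac{\mu_{ik}^2}{\hat\mu_{ik}}-1\Big)
=\sum_i\frac{\br_0'\bphi_i}{\br'\bphi_i}\sum_k\frac{(\mu_{ik}-\hat\mu_{ik})^2}{\hat\mu_{ik}} .
\]
Hence $\hat\bmu_i=\bmu_i$ for every $i$. \qed

\end{document}
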